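\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Boussinesq system]{$L^2$-asymptotic stability of thermals\\ in the Boussinesq system in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of arbitrary size to the viscous Boussinesq system in $\R^3$ and show that their large time behavior is decided by the total heat $m=\int\theta_0$. If $m=0$ and $\theta_0$ has a finite first moment, the kinetic energy tends to zero. This removes the smallness assumption from a theorem of Brandolese and Schonbek. If $m\neq0$, the kinetic energy grows like $t^{1/2}$. For every $m$ we construct a self-similar solution emanating from a point source of heat. When $|m|$ is below an absolute constant, this solution is asymptotically stable in $L^2$ under arbitrarily large perturbations.
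\\ \\
{\it Mathematics Subject Classification (2020):} 35Q35; 35B40; 35C06; 76D05.\\
{\it Keywords:} Boussinesq system; weak solutions; self-similar solutions; asymptotic stability; Nash estimates; Fourier splitting.
\end{abstract}

\maketitle

\section{Introduction}

The motion of a viscous incompressible fluid driven by differences of temperature is described by the Boussinesq system
\begin{align}
\label{B:u} u_t-\Delta u+(u\cdot\nabla)u+\nabla p&=\theta e_3,\qquad (x,t)\in\R^3\times(0,\infty),\\
\label{B:th} \theta_t-\Delta\theta+u\cdot\nabla\theta&=0,\\
\label{B:div} \dv u&=0,\\
\label{B:in} u(x,0)=u_0(x),\quad\theta(x,0)&=\theta_0(x).
\end{align}
Here $u$ is the velocity, $p$ is the pressure, $\theta$ is the deviation of the temperature from its value at infinity, and $e_3=(0,0,1)$. The {\it total heat}
\[
m=\int_{\R^3}\theta_0\ud x
\]
is conserved. Both $m$ and the $L^1$-norm of $\theta$ are invariant under the scaling $\big(\lambda u(\lambda x,\lambda^2t),\lambda^3\theta(\lambda x,\lambda^2t)\big)$ of the system. Hence, in contrast with finite energy solutions of the Navier--Stokes equations, the nonlinear terms need not become negligible as $t\to\infty$.

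Known results on the large time behavior fall into two groups. The first concerns small solutions. Karch and Prioux \cite{KP} constructed small self-similar solutions and studied their stability among small mild solutions. Brandolese and Schonbek \cite{BS}, and later Brandolese and Mouzouni \cite{BM}, proved that the energy of small localized strong solutions with $m\ne0$ grows like $t^{1/2}$.

The second group concerns weak solutions. For all $u_0\in L^2$ and $\theta_0\in L^1\cap L^2$, a weak solution with $\|\theta(t)\|_2=O(t^{-3/4})$ and $\|u(t)\|_2=O(t^{1/4})$ was constructed in \cite{BS}. It was also shown there that $\|u(t)\|_2\to0$ if $m=0$, $|x|\theta_0\in L^1$, and {\it $\|\theta_0\|_1$ is smaller than an absolute constant}. To our knowledge, it has remained open whether this smallness can be dropped. The difficulty is easy to picture. A temperature of zero mean may consist of a very hot blob, which rises, and a very cold one, which sinks. Each of them drives a flow at a large Reynolds number, and this number does not decrease as long as the blob keeps its heat. One has to show that the blobs annihilate each other anyway, knowing nothing about the velocity beyond its energy.

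We prove that they do: every weak solution satisfies $\|\theta(t)\|_1\to|m|$. This yields, without any smallness, a dichotomy for localized temperatures. The energy tends to zero if $m=0$, and it is of exact order $t^{1/2}$ if $m\neq0$. Next, we identify the asymptotic profile. For every $m$ we construct a self-similar solution $(V,\Theta)$ with initial datum $(0,m\delta_0)$. Such flows are called {\it thermals}, {\it cf.}~\cite{Morton}. If $|m|$ is below an absolute constant, then all weak solutions with total heat $m$ and a localized initial temperature become smooth and satisfy $\|u(t)-V(t)\|_2\to0$, however large their initial data are. These results are counterparts of the theorems of Carpio \cite{Carpio} and of Gallay and Maekawa \cite{GM} on large planar flows with small circulation; see also \cite{GW}.

The scheme of the stability proof is taken from Karch, Pilarczyk and Schonbek \cite{KPS}. They subtract from a large weak solution of the Navier--Stokes system a solution which is small in a scale-invariant space. A Hardy-type inequality absorbs the interaction term into the dissipation, so the size of the perturbation plays no role, and decay follows from energy inequalities and the Fourier splitting method of \cite{S}. Recent work in this direction includes \cite{BP,DWZ}. Two obstacles appear for system \eqref{B:u}--\eqref{B:in}. First, the {\it a priori} size of the solution is measured by $\|\theta_0\|_1$ rather than by $|m|$. We overcome this with the logarithmic estimate of Nash \cite{Nash}. Second, the perturbation of the velocity changes the temperature, which acts back through the buoyancy at later times. This feedback is scale-critical, and we absorb it by a Hardy inequality in the time variable.

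\subsection*{Notation}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\R^3)$ and $\langle\cdot,\cdot\rangle$ is the $L^2$-inner product. The subscript $\sigma$ marks spaces of divergence free vector fields.
\item $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\ud x$, and $\|f\|_{\dot H^{-1}}^2=(2\pi)^{-3}\int|\xi|^{-2}|\widehat f|^2\ud\xi$. The symbol of the Leray projection is $P(\xi)=I-|\xi|^{-2}\xi\otimes\xi$.
\item $B_R$ is the ball of radius $R$ centered at the origin, and $f^\pm=\max\{\pm f,0\}$.
\item Unless stated otherwise, $c$ and $C$ are positive absolute constants, while $C_0$ may depend on the solution. All of them may change from line to line.
\end{itemize}

\section{Statement of the problem and main results}

Throughout the paper, $u_0\in L^2_\sigma(\R^3)$ and $\theta_0\in L^1(\R^3)\cap L^2(\R^3)$.

\begin{definition}\label{def:weak}
A pair $(u,\theta)$ is a weak solution of problem \eqref{B:u}--\eqref{B:in} if
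\[
u,\theta\in C_w\big([0,T],L^2\big)\cap L^2\big((0,T),H^1\big)\qquad\text{for each } T>0,
\]
if it solves this problem in the sense of distributions, and if
\begin{equation}\label{SEI}
\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2\ud\tau\le\|u(s)\|_2^2+2\int_s^t\langle\theta,u_3\rangle\ud\tau
\end{equation}
for $s=0$, for almost all $s>0$, and for all $t\ge s$. Such times $s$ are called good.
\end{definition}

Weak solutions are obtained for all data by mollifying the drift in both equations, see \cite{Leray,BS}. The approximations have uniformly small tails, by \eqref{tail} below for $\theta$ and by Leray's argument for $u$. Hence they converge strongly in $L^2(\R^3\times(0,T))$, which gives \eqref{SEI}. Our theorems apply to every weak solution, regardless of how it was constructed.

The first two theorems contain no smallness assumption.

\begin{theorem}[Growth of the energy]\label{th:growth}
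Every weak solution satisfies
\begin{equation}\label{L1lim}
\lim_{t\to\infty}\|\theta(t)\|_1=|m|
\end{equation}
and
\begin{equation}\label{twosided}
\frac{c\,|m|}{(1+|m|)^{3/2}}\le\liminf_{t\to\infty}\frac{\|u(t)\|_2}{t^{1/4}}\le\limsup_{t\to\infty}\frac{\|u(t)\|_2}{t^{1/4}}\le C|m|.
\end{equation}
If $|x|\theta_0\in L^1$, then $\|\theta(t)\|_1=|m|+O(t^{-\beta})$ for some $\beta>0$ depending on the data.
\end{theorem}

\begin{theorem}[Existence of thermals]\label{th:thermal}
For every $m\in\R$ there exist $U\in H^1_\sigma$ and $\Phi\in H^1\cap L^1\cap L^\infty$ with
\begin{equation}\label{prof:bd}
\int\Phi\ud x=m,\qquad m\Phi\ge0,\qquad\|U\|_{H^1}+\|\Phi\|_1+\|\Phi\|_\infty\le C|m|,
\end{equation}
such that
\begin{equation}\label{thermal}
V(x,t)=\frac1{\sqrt t}\,U\Big(\frac x{\sqrt t}\Big),\qquad\Theta(x,t)=\frac1{t^{3/2}}\,\Phi\Big(\frac x{\sqrt t}\Big)
\end{equation}
solve system \eqref{B:u}--\eqref{B:div} for $t>0$.
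\end{theorem}

Observe that $V(t)\to0$ in $L^2$ and $\Theta(t)\rightharpoonup m\delta_0$ as $t\to0$. We now state the main result.

\begin{theorem}[Asymptotic stability of thermals]\label{th:main}
There is an absolute constant $m_0>0$ with the following property. Let $(u,\theta)$ be any weak solution with $|m|\le m_0$, and let $(V,\Theta)$ be a thermal from Theorem \ref{th:thermal} with the same $m$.
\begin{itemize}
\item[{\it i)}] The solution $(u,\theta)$ is smooth for large $t$, and
\[
t^{-1/4}\|u(t)-V(t)\|_2+t^{3/4}\|\theta(t)-\Theta(t)\|_2+\|\theta(t)-\Theta(t)\|_1\to0\quad\text{as } t\to\infty.
\]
\item[{\it ii)}] Assume that
\begin{equation}\label{H}
\int_{|\xi|<1}|\widehat\theta_0(\xi)-m|^2\,|\xi|^{-4}\ud\xi<\infty,
\end{equation}
which holds if $|x|^\alpha\theta_0\in L^1$ for some $\alpha>1/2$. Then
\[
\|u(t)-V(t)\|_2+t\,\|\theta(t)-\Theta(t)\|_2\to0\quad\text{as } t\to\infty.
\]
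\item[{\it iii)}] If $|x|\theta_0\in L^1$ and $u_0\in L^{3/2}$, then
\[
\|u(t)-V(t)\|_2+t\,\|\theta(t)-\Theta(t)\|_2=O\big(t^{-1/4+C|m|}\big).
\]
\end{itemize}
\end{theorem}

For $m=0$ the thermal vanishes, and we obtain the decay theorem of \cite{BS} without its smallness hypothesis.

\begin{corollary}\label{cor:zero}
Let $\int\theta_0\ud x=0$ and $|x|\theta_0\in L^1$. Then every weak solution is smooth for large $t$ and satisfies
\[
\|\theta(t)\|_2=O(t^{-5/4})\qquad\text{and}\qquad\|u(t)\|_2\to0\quad\text{as } t\to\infty.
\]
If also $u_0\in L^{3/2}$, then $\|u(t)\|_2=O(t^{-1/4})$.
\end{corollary}

\begin{rem}
For $|m|\le m_0$, the profile $(U,\Phi)$ is unique in the class $H^1_\sigma\times(H^1\cap L^1)$. Indeed, any other thermal, shifted in time by one, is a weak solution, and part {\it i)} of Theorem \ref{th:main} applies to it.
\end{rem}

\begin{rem}\label{rem:sharp}
The moment exponent $1/2$ in part {\it ii)} cannot be lowered. If $\widehat\theta_0(\xi)=|\xi|^\alpha e^{-|\xi|^2}$ with $0<\alpha<1/2$, then $m=0$ and $\theta_0$ has finite moments of all orders below $\alpha$, but the energy of every weak solution is unbounded. This is shown at the end of Section \ref{sec:growth}.
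\end{rem}

\begin{rem}
For $|m|>m_0$ we prove only Theorems \ref{th:growth} and \ref{th:thermal}. We do not know whether strong thermals are unique or stable, nor whether weak solutions with large $|m|$ eventually become smooth.
\end{rem}

Section \ref{sec:nash} deals with the linear equation for the temperature. Theorems \ref{th:growth} and \ref{th:thermal} are proved in Sections \ref{sec:growth} and \ref{sec:exist}. In Section \ref{sec:GEI} we derive energy inequalities for the difference between a weak solution and a thermal, and in Section \ref{sec:stab} we prove Theorem \ref{th:main} and its corollary.

\section{Nash-type inequalities}\label{sec:nash}

Let $v\in L^\infty((s,T),L^2_\sigma)$. In this section we consider the equation
\begin{equation}\label{lin}
\rho_t-\Delta\rho+v\cdot\nabla\rho=\dv F,\qquad F\in L^2\big(\R^3\times(s,T)\big).
\end{equation}
Solutions are always understood to belong to $C_w([s,T],L^2)\cap L^2((s,T),H^1)$.

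\subsection{Basic estimates}
The next lemma is known, see \cite{Nash,BCC}. We include a proof because the drift is rough.

\begin{lemma}\label{lem:lin}
Every solution of \eqref{lin} satisfies
\begin{equation}\label{lin:en}
\frac{\ud}{\ud t}\|\rho\|_2^2+2\|\nabla\rho\|_2^2=-2\langle F,\nabla\rho\rangle.
\end{equation}
If $F=0$, then for each $f\in L^2$ there is a unique solution $\rho(t)=S(t,s)f$ with $\rho(s)=f$. The operators $S(t,s)$ preserve positivity and are contractions in every $L^p$-norm. For $f\in L^1\cap L^2$ they preserve the integral, and
\begin{align}
\label{nash}\|\rho(t)\|_p&\le C(t-s)^{-\frac32(1-\frac1p)}\|f\|_1,\qquad1\le p\le\infty,\\
\label{tail}\int_{|x|>2R}|\rho(t)|\ud x&\le\int_{|x|>R}|f|\ud x+C\int_s^t\Big(\frac{\|\rho\|_1}{R^2}+\frac{\|v\|_2\|\rho\|_2}R\Big)\ud\tau,\qquad R>0.
\end{align}
\end{lemma}

\begin{proof}
Let $\rho_\delta$ be a mollification of $\rho$ in $x$. Since $v$ and $\nabla\rho$ are square integrable in space and time, the error $v\cdot\nabla\rho_\delta-(v\cdot\nabla\rho)_\delta$ tends to zero in $L^1(\R^3\times(s,T))$. Take $H\in C^2(\R)$ with bounded $H'$ and $H''$, multiply the mollified equation by $\psi H'(\rho_\delta)$, and let $\delta\to0$. We get
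\begin{equation}\label{renorm}
\frac{\ud}{\ud t}\int\psi H(\rho)=-\int\psi H''(\rho)|\nabla\rho|^2-\int(\nabla\psi+\psi v)\cdot\nabla H(\rho)-\int F\cdot\nabla\big(\psi H'(\rho)\big)
\end{equation}
for every Schwartz function $\psi=\psi(x)$. If $H(0)=H'(0)=0$, we may also take $\psi\equiv1$, and then the term with $v$ vanishes because $H(\rho)\in H^1$. Letting $H(r)\to r^2$ with $|H''|\le2$ gives \eqref{lin:en}, and hence uniqueness.

For $F=0$, a solution is obtained as the weak limit of solutions with smooth bounded divergence free drifts converging to $v$ in $L^2(\R^3\times(s,T))$. For such drifts, positivity, contractivity and \eqref{nash} are classical, with a constant independent of the drift: the case $p=2$ follows from the Nash inequality and the case $p=\infty$ by duality. These properties pass to the limit.

If $f\in L^1$, then $\rho$ and $v\rho$ are integrable, so the integral of $\rho$ is conserved. Finally, convex approximations of $H(r)=|r|$ in \eqref{renorm} give
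\[
\frac{\ud}{\ud t}\int\psi|\rho|\le\int|\rho|(\Delta\psi+v\cdot\nabla\psi)
\]
for $\psi\ge0$. By integrability, this extends to a cut-off function which vanishes in $B_R$ and equals $1$ outside $B_{2R}$. This proves \eqref{tail}.
\end{proof}

\subsection{Overlap of positive solutions}
The following argument goes back to Nash \cite{Nash}, see also \cite{FS}. Related estimates for supercritical drifts can be found in \cite{QX,AD}. What matters for us is that only the $L^2$-norm of the drift enters.

\begin{lemma}\label{lem:overlap}
Let $\rho_1,\rho_2$ solve \eqref{lin} with $F=0$ on the time interval $[1,2]$. Suppose that on this interval
\[
\|v(t)\|_2\le A,\qquad0\le\rho_j\le M,\qquad\int_{B_K}\rho_j(t)\ud x\ge\eta>0\qquad(j=1,2).
\]
Then $\int\min\{\rho_1(2),\rho_2(2)\}\ud x\ge\kappa$, where $\kappa>0$ depends only on $A,M,K,\eta$.
\end{lemma}

\begin{proof}
Let $\gamma(x)=(2\pi)^{-3/2}e^{-|x|^2/2}$ and $0<\delta\le1$. For $\rho=\rho_j$, put
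\[
g=\log\frac{M+\delta}{\rho+\delta}\ge0,\qquad G(t)=\int g\gamma\ud x.
\]
Thus $g=H(\rho)$, where $H''=(H')^2$ on $[0,M]$. Identity \eqref{renorm} with $\psi=\gamma$ and the Poincar\'e inequality for the Gaussian measure give
\begin{align*}
G'&=-\int|\nabla g|^2\gamma+\int(x-v)\cdot\nabla g\,\gamma\\
&\le-\frac12\int|\nabla g|^2\gamma+3+A^2\le-\frac12\int|g-G|^2\gamma+3+A^2.
\end{align*}
At each time, the set of $x\in B_K$ where $\rho\ge\eta/(2|B_K|)$ has Lebesgue measure at least $\eta/(2M)$. Its Gaussian measure is therefore at least some $q=q(M,K,\eta)>0$. On this set, $g\le g_0\equiv\log\big(2|B_K|(M+1)/\eta\big)$. Consequently,
\[
G'\le-\frac q2\big((G-g_0)^+\big)^2+3+A^2.
\]
Whenever $G-g_0\ge2\sqrt{(3+A^2)/q}$, the right-hand side is at most $-q(G-g_0)^2/4$. It follows that, whatever the value of $G(1)$,
\[
G(2)\le G_*\equiv g_0+2\sqrt{(3+A^2)/q}+4/q,
\]
and $G_*$ does not depend on $\delta$.

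By the Chebyshev inequality, $g(2)\le4G_*$ outside a set of Gaussian measure at most $1/4$. Hence both inequalities $\rho_j(2)+\delta\ge Me^{-4G_*}$ hold on a set of Gaussian measure at least $1/2$. Since $\gamma\le1$, the Lebesgue measure of this set is also at least $1/2$. It remains to choose $\delta\le Me^{-4G_*}/2$.
\end{proof}

\subsection{Decay of solutions with zero mean}
The growth rate of the drift allowed in the next theorem is exactly the one preserved by parabolic scaling.

\begin{theorem}\label{th:cancel}
Let $A\ge1$ and $\|v(t)\|_2\le A(1+t)^{1/4}$ for all $t\ge0$. There exists $\beta=\beta(A)>0$ such that
\begin{equation}\label{cancel}
\|S(t,0)f\|_1\le C(1+t)^{-\beta}\,\|(1+|x|)f\|_1
\end{equation}
for all $f\in L^1\cap L^2$ with $\int f\ud x=0$. Moreover, $\|S(t,0)f\|_1\to0$ for every such $f$, even if its first moment is infinite.
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{cancel} by density and $L^1$-contractivity. To prove \eqref{cancel}, assume that $\|(1+|x|)f\|_1=1$, and put $\rho(t)=S(t,0)f$ and $n(t)=\|\rho(t)\|_1$. The function $n$ is nonincreasing and $n\le1$. It suffices to show by induction that $n(2^k)\le2^{-\beta k}$ for all $k\ge0$, with a suitable $\beta\in(0,1/4]$. No constant below depends on $\beta$.

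Suppose that the bound holds at all dyadic times up to $T=2^k$. Then $n(t)\le C(1+t)^{-\beta}$ for $t\le T$. Applying \eqref{nash} with $s=t/2$, we get
\begin{equation}\label{ind}
\|\rho(t)\|_p\le Ct^{-\frac32(1-\frac1p)}(1+t)^{-\beta}\qquad\text{for } 0<t\le T.
\end{equation}
If $n(T)\le\frac12T^{-\beta}$, then $n(2T)\le(2T)^{-\beta}$ and we are done. Otherwise, consider
\[
h_\pm(t)=S(t,T)\big(\rho(T)^\pm\big),\qquad T\le t\le2T.
\]
Since $\rho(T)$ has zero mean, each of these functions has integral $n(T)/2\ge\frac14T^{-\beta}$. By \eqref{ind} and contractivity, $\|h_\pm(t)\|_p\le CT^{-\frac32(1-\frac1p)-\beta}$.

Let $R=K\sqrt T$ with $K\ge1$. Inequalities \eqref{tail} and \eqref{ind} give
\[
\int_{|x|>2R}|\rho(T)|\ud x\le\frac1R+C\int_0^T\Big(\frac{(1+t)^{-\beta}}{R^2}+\frac{A(1+t)^{1/4-\beta}}{R\,t^{3/4}}\Big)\ud t\le\frac{CA}KT^{-\beta}.
\]
A second application of \eqref{tail}, now on $[T,2T]$ and with $2R$ in place of $R$, shows that
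\[
\int_{|x|>4R}h_\pm(t)\ud x\le\frac{CA}KT^{-\beta}\qquad\text{for } T\le t\le2T.
\]
Fix $K=K(A)$ so that $CA/K\le1/8$.

The functions $T^{3/2+\beta}h_\pm(\sqrt Tx,Tt)$ solve \eqref{lin} on $[1,2]$ with $F=0$ and with the drift $\sqrt T\,v(\sqrt Tx,Tt)$, whose $L^2$-norm is at most $2A$. They are bounded by an absolute constant and have mass at least $1/8$ in $B_{4K}$. Lemma \ref{lem:overlap} yields
\[
\int\min\{h_+(2T),h_-(2T)\}\ud x\ge\kappa T^{-\beta},\qquad\kappa=\kappa(A)>0.
\]
Since $\rho(2T)=h_+(2T)-h_-(2T)$, we conclude that
\[
n(2T)=n(T)-2\int\min\{h_+(2T),h_-(2T)\}\ud x\le(1-2\kappa)T^{-\beta}.
\]
The induction closes once $\beta$ is so small that $2^{-\beta}\ge1-2\kappa$.
\end{proof}

\section{Growth of the energy}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{th:growth}. First part -- upper bounds]
Let $S(t,s)$ correspond to the drift $v=u$. By Lemma \ref{lem:lin}, $\theta(t)=S(t,0)\theta_0$ and $\|\theta(t)\|_2\le C_0(1+t)^{-3/4}$. Inequality \eqref{SEI} with $s=0$ gives $\|u(t)\|_2^2\le\|u_0\|_2^2+2\int_0^t\|\theta\|_2\|u\|_2\ud\tau$, and therefore
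\begin{equation}\label{u:bd}
\|u(t)\|_2\le\|u_0\|_2+\int_0^t\|\theta\|_2\ud\tau\le C_0(1+t)^{1/4}.
\end{equation}
Thus Theorem \ref{th:cancel} applies. Fix a nonnegative $g\in C_c^\infty$ with $\int g=1$. Then
\[
|m|\le\|\theta(t)\|_1\le|m|+\|S(t,0)(\theta_0-mg)\|_1.
\]
This proves \eqref{L1lim} and the last assertion of the theorem. Next, \eqref{nash} gives $\|\theta(t)\|_2\le Ct^{-3/4}\|\theta(t/2)\|_1$. Combining this with \eqref{L1lim} and the first inequality in \eqref{u:bd}, we obtain
\begin{equation}\label{small}
\limsup_{t\to\infty}\big(t^{-1/4}\|u(t)\|_2+t^{3/4}\|\theta(t)\|_2\big)\le C|m|.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}. Second part -- lower bound]
The products $u\theta$ and $u\otimes u$ are bounded in $L^1$ on finite time intervals. Hence, for every $t>0$ and almost all $\xi$,
\begin{align}
\label{F:th}\widehat\theta(\xi,t)&=e^{-t|\xi|^2}\widehat\theta_0-i\int_0^te^{-(t-s)|\xi|^2}\xi\cdot\widehat{u\theta}(s)\ud s,\\
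\label{F:u}\widehat u(\xi,t)&=e^{-t|\xi|^2}\widehat u_0+\int_0^te^{-(t-s)|\xi|^2}P(\xi)\big(\widehat\theta(s)e_3-i\,\widehat{u\otimes u}(s)\,\xi\big)\ud s.
\end{align}
Substituting \eqref{F:th} into \eqref{F:u}, we find
\begin{equation}\label{F:exp}
\Big|\widehat u(\xi,t)-e^{-t|\xi|^2}\big(\widehat u_0+t\,\widehat\theta_0P(\xi)e_3\big)\Big|\le|\xi|\int_0^t\big(\|u\|_2^2+t\|u\|_2\|\theta\|_2\big)\ud s.
\end{equation}
Let $m\ne0$. By \eqref{small}, the right-hand side is at most $Cm^2t^{3/2}|\xi|$ for large $t$. Take the $L^2$-norm over the ball $|\xi|\le\delta t^{-1/2}$, where $0<\delta\le1$. Since $\widehat\theta_0$ is continuous, $\widehat\theta_0(0)=m$, and the mean of $|P(\xi)e_3|^2$ over spheres is $2/3$, we obtain for large $t$
\[
\|u(t)\|_2\ge\big(c|m|\delta^{3/2}-Cm^2\delta^{5/2}\big)t^{1/4}-\|u_0\|_2.
\]
Choosing $\delta$ to be a small multiple of $(1+|m|)^{-1}$ completes the proof of \eqref{twosided}.
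\end{proof}

We can now justify Remark \ref{rem:sharp}. If $\|u(t)\|_2$ is bounded, the right-hand side of \eqref{F:exp} is at most $C_0t^{5/4}|\xi|$ for $t\ge1$. Its $L^2$-norm over the ball $|\xi|\le t^{-1/2}$ is then bounded in $t$, and so is the norm of $t\,\widehat\theta_0P(\xi)e_3$. For the datum in Remark \ref{rem:sharp}, the latter norm is of order $t^{1/4-\alpha/2}$, which is a contradiction.

\section{Existence of thermals}\label{sec:exist}

Large self-similar solutions of the Navier--Stokes system were first constructed by Jia and \v Sver\'ak \cite{JS}. As in \cite{BT}, we use the coercivity in $H^1$ of the linear part of the equation for the velocity profile.

\begin{proof}[Proof of Theorem \ref{th:thermal}]
Write $\Phi=m\Psi$. The pair \eqref{thermal} is a solution if the equations
\begin{align}
\label{P:u}-\Delta U-\tfrac12U-\tfrac12(y\cdot\nabla)U+(W\cdot\nabla)U+\nabla\Pi&=m\Psi e_3,\\
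\label{P:th}-\Delta\Psi-\tfrac12\dv(y\Psi)+\dv(W\Psi)&=0
\end{align}
hold in the sense of distributions with $W=U$. We first solve them for a given $W\in H^1_\sigma$.

{\it The temperature profile.} Consider \eqref{lin} for $t\ge1$ with $F=0$ and $v=t^{-1/2}W(x/\sqrt t)$, so that $\|v(t)\|_2=t^{1/4}\|W\|_2$. Let $\rho(t)=S(t,1)g$, where $g\in C_c^\infty$ is a fixed probability density, and put
\[
f(y,\tau)=t^{3/2}\rho(\sqrt t\,y,t),\qquad\tau=\log t.
\]
Then $f_\tau=\Delta f+\frac12\dv(yf)-\dv(Wf)$, and each $f(\tau)$ is a probability density. Lemma \ref{lem:lin} gives, for all $\tau\ge0$ and $K\ge1$,
\[
\|f(\tau)\|_\infty+\int_\tau^{\tau+1}\|\nabla f\|_2^2\ud\tau'\le C,\qquad\int_{|y|>K}f(\tau)\ud y\le\frac{C(1+\|W\|_2)}K.
\]
The averages $N^{-1}\int_0^Nf\ud\tau$, $N\in\mathbb N$, are bounded in $H^1\cap L^\infty$, have uniformly small tails, and solve \eqref{P:th} up to the error $(f(0)-f(N))/N$. A weak limit of these averages is a solution $\Psi\ge0$ of \eqref{P:th} with
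\begin{equation}\label{Psi}
\int\Psi=1,\qquad\|\Psi\|_{H^1}+\|\Psi\|_\infty\le C_1,\qquad\int_{|y|>K}\Psi\le\frac{C_1(1+\|W\|_2)}K\quad(K\ge1),
\end{equation}
where $C_1$ is an absolute constant.

{\it The velocity profile.} On divergence free fields from $H^1_0(B_N)$, the bilinear form associated with \eqref{P:u} is bounded, and on the diagonal it equals $\|\nabla U\|_2^2+\frac14\|U\|_2^2$. We apply the Lax--Milgram lemma and let $N\to\infty$. This gives a solution $U\in H^1_\sigma$ of \eqref{P:u} with $\|U\|_{H^1}\le4|m|\,\|\Psi\|_2\le4C_1|m|$.

{\it A fixed point.} Let $\mathcal K$ be the closed ball of radius $4C_1|m|$ in $H^1_\sigma$. Let $\mathcal P$ be the set of all $\Psi\ge0$ satisfying \eqref{Psi} with $4C_1|m|$ in place of $\|W\|_2$. Both sets are convex, and they are compact and metrizable in the weak topology of $H^1$. Here the tail bound guarantees that no mass is lost in the limit.

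For $W\in\mathcal K$, let $\mathcal T(W)$ be the set of those $U\in\mathcal K$ which solve \eqref{P:u}--\eqref{P:th} together with some $\Psi\in\mathcal P$. We have shown that $\mathcal T(W)$ is nonempty. It is convex because the system is linear in $(U,\Psi)$. The graph of $\mathcal T$ is closed because weak convergence in $H^1$ implies strong convergence in $L^2_{loc}$. By the theorem of Ky Fan \cite{Fan}, a map with closed graph and nonempty convex values on a compact convex subset of a locally convex space has a fixed point. Thus $U\in\mathcal T(U)$ for some $U\in\mathcal K$, and \eqref{prof:bd} follows from \eqref{Psi}.
\end{proof}

By \eqref{prof:bd} and scaling, for all $t>0$ and $1\le p\le\infty$,
\begin{equation}\label{V:bd}
t^{-1/4}\|V(t)\|_2+\|V(t)\|_3+t^{\frac32(1-\frac1p)}\|\Theta(t)\|_p\le C|m|.
\end{equation}
Locally in $t>0$, the field $V$ is bounded in $H^1$ and, by the equation, $V_t$ is bounded in $H^{-1}$. In particular, $V$ satisfies the energy equality. Formulas \eqref{F:th}--\eqref{F:u} hold for $(V,\Theta)$ with $\widehat u_0=0$ and $\widehat\theta_0=m$, as one sees by writing them from a positive initial time and letting that time tend to zero.

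\section{Generalized energy inequalities}\label{sec:GEI}

From now on $|m|\le m_0$, and $m_0$ is decreased finitely many times. By \eqref{small}, there is a good time $t_0\ge1$ such that
\begin{equation}\label{eps}
t^{-1/4}\|u(t)\|_2+t^{3/4}\|\theta(t)\|_2+|m|\le\ve\equiv C_*m_0\qquad\text{for all } t\ge t_0,
\end{equation}
where $C_*$ is an absolute constant. The time $t_0$ depends on the solution, but $\ve$ does not. We set
\[
w=u-V,\qquad\vt=\theta-\Theta,\qquad d(\xi)=\widehat\theta_0(\xi)-m,
\]
and we introduce
\begin{gather*}
X(t)=\|w(t)\|_2^2+t^2\|\vt(t)\|_2^2,\qquad D(t)=\tfrac12\|\nabla w(t)\|_2^2+t\|\vt(t)\|_2^2,\\
J(t)=\int_0^t\|u\theta-V\Theta\|_1\ud s,\qquad M(t)=J(t)+\int_0^t\frac{\|u\otimes u-V\otimes V\|_1}{1+s}\ud s.
\end{gather*}
The functions $J$ and $M$ are finite and nondecreasing. Note that $u\theta-V\Theta=u\vt+w\Theta$.

\subsection{Hardy-type inequalities}
The first estimate below is the Hardy-type inequality of \cite{KPS} in the space $L^3$. The last one controls the feedback through the buoyancy.

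\begin{lemma}\label{lem:hardy}
For almost all $t>0$,
\begin{gather}
\label{hardy1}\big|\langle(w\cdot\nabla)w,V\rangle\big|\le C|m|\,\|\nabla w\|_2^2,\\
\label{hardy2}t\|w\Theta\|_2+t^{1/4}\|w\Theta\|_1\le C|m|\,\|\nabla w\|_2.
\end{gather}
Moreover, with $C_0$ independent of $T>t_0$,
\begin{equation}\label{hardy3}
\int_{t_0}^Tt^{-3/2}J(t)^2\ud t\le C_0+C\ve^2\int_{t_0}^TD(t)\ud t.
\end{equation}
\end{lemma}

\begin{proof}
Estimates \eqref{hardy1} and \eqref{hardy2} follow from the H\"older inequality, the Sobolev inequality $\|w\|_6\le C\|\nabla w\|_2$, and the bounds \eqref{V:bd} for $\|V\|_3$, $\|\Theta\|_3$ and $\|\Theta\|_{6/5}$. By \eqref{eps} and \eqref{hardy2}, for $t\ge t_0$,
\[
J'\le\|u\|_2\|\vt\|_2+\|w\Theta\|_1\le C\ve\,t^{-1/4}D^{1/2}.
\]
Now \eqref{hardy3} is a consequence of the classical Hardy inequality
\[
\int_{t_0}^Tt^{-3/2}\big(J(t)-J(t_0)\big)^2\ud t\le16\int_{t_0}^Tt^{1/2}J'(t)^2\ud t.\qedhere
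\]
\end{proof}

\subsection{Energy inequalities for the perturbation}
Below, an inequality $Y'\le h$ means that $Y(t)\le Y(s)+\int_s^th\ud\tau$ for all good $s\ge t_0$ and all $t\ge s$. It implies $(tY)'\le Y+th$ in the same sense. Indeed, $\widetilde Y=Y-\int_{t_0}^th$ satisfies $\widetilde Y(t)\le\widetilde Y(\tau)$ for all good $\tau\in[s,t]$, so that $t\widetilde Y(t)-s\widetilde Y(s)\le\int_s^t\widetilde Y\ud\tau$.

\begin{theorem}[Generalized energy inequalities]\label{th:GEI}
Let
\[
\ell(t)=\int_{|\xi|^2\le5/t}\frac{|d(\xi)|^2}{|\xi|^2}\ud\xi,\qquad\Lambda(t)=t\,\ell(t)+\int_{|\xi|^2\le5/t}|\widehat u_0|^2\ud\xi.
\]
If $m_0$ is small enough, then for $t\ge t_0$,
\begin{align}
\label{GEI1}X'+D&\le C\big(\ell+t^{-3/2}J^2\big),\\
\label{GEI2}(tX)'&\le C\big(\Lambda+t^{-1/2}M^2\big),\\
\label{GEI3}M'&\le C\big(t^{-1/4}\|u\|_2+|m|\big)\,t^{-3/4}X^{1/2}.
\end{align}
\end{theorem}

\begin{proof}
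The regularity of $V$ noted after \eqref{V:bd} allows us to use $V$ as a test function for $u$, and $u$ as a test function for $V$, as in the proof of weak-strong uniqueness \cite[Ch.~V]{Sohr}. Together with \eqref{SEI} and the energy equality for $V$, this gives
\[
\big(\|w\|_2^2\big)'+2\|\nabla w\|_2^2\le2\langle\vt,w_3\rangle+2\langle(w\cdot\nabla)w,V\rangle.
\]
For small $m_0$, the last term is at most $\frac12\|\nabla w\|_2^2$ by \eqref{hardy1}. Also $2\langle\vt,w_3\rangle\le\frac12\|\nabla w\|_2^2+2\|\vt\|_{\dot H^{-1}}^2$. Hence
\begin{equation}\label{en:w}
\big(\|w\|_2^2\big)'+\|\nabla w\|_2^2\le2\|\vt\|_{\dot H^{-1}}^2.
\end{equation}
The function $\vt$ solves \eqref{lin} with $v=u$ and $F=-w\Theta$. By \eqref{lin:en} and \eqref{hardy2}, for small $m_0$,
\begin{equation}\label{en:th}
\big(t^2\|\vt\|_2^2\big)'+t^2\|\nabla\vt\|_2^2\le2t\|\vt\|_2^2+t^2\|w\Theta\|_2^2\le2t\|\vt\|_2^2+\tfrac12\|\nabla w\|_2^2.
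\end{equation}

We split the frequencies at $|\xi|^2=5/t$. With
\[
Z(t)=(2\pi)^{-3}\int_{|\xi|^2\le5/t}|\xi|^{-2}|\widehat\vt(\xi,t)|^2\ud\xi,
\]
the Plancherel identity gives
\[
\|\vt\|_{\dot H^{-1}}^2\le t\|\vt\|_2^2+Z,\qquad t^2\|\nabla\vt\|_2^2\ge5t\|\vt\|_2^2-25Z.
\]
Adding \eqref{en:w} and \eqref{en:th}, we arrive at $X'+D\le27Z$. Formula \eqref{F:th}, written for $\theta$ and for $\Theta$, shows that
\begin{equation}\label{low:th}
|\widehat\vt(\xi,t)|\le|d(\xi)|+|\xi|J(t)\qquad\text{for all } t>0.
\end{equation}
Thus $Z\le C(\ell+t^{-3/2}J^2)$, which proves \eqref{GEI1}.

To obtain \eqref{GEI2}, we also split the frequencies of $w$:
\[
tD\ge X-(2\pi)^{-3}\int_{|\xi|^2\le2/t}|\widehat w(\xi,t)|^2\ud\xi.
\]
By \eqref{F:u} and \eqref{low:th}, for $t\ge1$,
\[
|\widehat w(\xi,t)|\le|\widehat u_0(\xi)|+t|d(\xi)|+2t|\xi|M(t).
\]
Hence $X-tD\le C(\Lambda+t^{-1/2}M^2)$, and \eqref{GEI2} follows from \eqref{GEI1}.

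Finally,
\[
M'\le\|u\|_2\|\vt\|_2+\|w\|_2\|\Theta\|_2+t^{-1}\big(\|u\|_2+\|V\|_2\big)\|w\|_2,
\]
and \eqref{V:bd} gives \eqref{GEI3}.
\end{proof}

\section{Asymptotic stability of weak solutions}\label{sec:stab}

\begin{lemma}\label{lem:limsup}
Let $\mu\in\{0,1/2\}$ and let $m_0$ be small enough. If $X(t)=O(t^\mu)$ and $\Lambda(t)=o(t^\mu)$ as $t\to\infty$, then $X(t)=o(t^\mu)$.
\end{lemma}

\begin{proof}
Put $\lambda=\limsup_{t\to\infty}t^{-\mu}X(t)<\infty$. Integrating \eqref{GEI3} and using \eqref{eps}, we get
\[
M(t)\le\big(C\ve\lambda^{1/2}+o(1)\big)t^{1/4+\mu/2}.
\]
Then \eqref{GEI2} reads $(tX)'\le(C\ve^2\lambda+o(1))t^\mu$. Another integration gives $\lambda\le C\ve^2\lambda$, so $\lambda=0$ when $C\ve^2<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}. First part -- convergence]
{\it General data.} By \eqref{V:bd} and \eqref{eps}, $X(t)=O(t^{1/2})$. Since $d$ is continuous and $d(0)=0$, we have $\ell(t)=o(t^{-1/2})$, so $\Lambda(t)=o(t^{1/2})$. Lemma \ref{lem:limsup} with $\mu=1/2$ shows that
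\[
t^{-1/4}\|w(t)\|_2+t^{3/4}\|\vt(t)\|_2\to0.
\]
In particular, for each $K\ge1$, the $L^1$-norm of $\vt(t)$ on the ball $|x|\le2K\sqrt t$ tends to zero. Outside this ball, \eqref{tail} and \eqref{u:bd} bound it by $o(1)+C_0/K+\int_{|y|>2K}|\Phi|\ud y$. Letting $K\to\infty$, we obtain $\|\vt(t)\|_1\to0$.

{\it Data satisfying \eqref{H}.} If $|x|^\alpha\theta_0\in L^1$ with $1/2<\alpha\le1$, then $|d(\xi)|\le C_0|\xi|^\alpha$, so \eqref{H} does hold. Under assumption \eqref{H}, the Fubini theorem gives
\[
\int_1^\infty\ell(t)\ud t\le5\int_{|\xi|^2\le5}|d|^2|\xi|^{-4}\ud\xi<\infty.
\]
We integrate \eqref{GEI1} and use \eqref{hardy3} to get
\[
X(T)+\int_{t_0}^TD\ud t\le C_0+C\ve^2\int_{t_0}^TD\ud t.
\]
For small $m_0$ the last term is absorbed, and thus $X$ is bounded. Moreover, $\Lambda(t)\to0$, because $u_0\in L^2$ and
\[
t\,\ell(t)\le5\int_{|\xi|^2\le5/t}|d|^2|\xi|^{-4}\ud\xi\to0.
\]
Lemma \ref{lem:limsup} with $\mu=0$ proves part {\it ii)}.

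{\it Rates of convergence.} Under the assumptions of part {\it iii)}, we have $|d(\xi)|\le C_0|\xi|$ and, by the Hausdorff--Young inequality, $\widehat u_0\in L^3$. Hence $\Lambda(t)\le C_0t^{-1/2}$. Since $M$ is nondecreasing, integration of \eqref{GEI2} yields
\begin{equation}\label{XM}
X(t)^{1/2}\le Ct^{-1/4}\big(C_0+M(t)\big).
\end{equation}
Substituting this into \eqref{GEI3}, we find
\[
M'\le C\big(t^{-1/4}\|u\|_2+|m|\big)\,t^{-1}(C_0+M).
\]
If $m\ne0$, then $t^{-1/4}\|u\|_2\le C|m|$ for large $t$ by \eqref{small}, and the Gronwall lemma gives $M(t)=O(t^{C|m|})$. If $m=0$, then $\|u\|_2$ is bounded by part {\it ii)}, and the Gronwall lemma shows that $M$ is bounded. In both cases, part {\it iii)} follows from \eqref{XM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}. Second part -- eventual regularity]
By \eqref{SEI} and \eqref{eps},
\[
2\int_{t_0}^{2t_0}\|\nabla u\|_2^2\ud t\le3\ve^2t_0^{1/2}.
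\]
Hence there is a good time $t_1\in(t_0,2t_0)$ at which the quantity
\[
z(t)=\ve^{-2}t^{1/2}\|\nabla u(t)\|_2^2
\]
is at most $3$. We regard $u$ as a solution of the Navier--Stokes system with the given force $\theta e_3\in L^\infty((0,\infty),L^2)$. By the classical theory \cite[Ch.~V]{Sohr}, this system has a strong solution starting from $u(t_1)\in H^1_\sigma$, which exists as long as its $H^1$-norm stays finite. It coincides with $u$ because $t_1$ is good. On its interval of existence,
\[
\frac{\ud}{\ud t}\|\nabla u\|_2^2+\|\Delta u\|_2^2\le C\|\nabla u\|_2^6+C\|\theta\|_2^2.
\]
Using $\|\nabla u\|_2^4\le\|u\|_2^2\|\Delta u\|_2^2$ and \eqref{eps}, we deduce that
\[
tz'\le\tfrac12z-z^2+C\ve^4z^3+C.
\]
Fix an absolute constant $z_*>3$ with $\frac12z_*-z_*^2+C<-1$, and take $m_0$ so small that $C\ve^4z_*^3<1$. Then $z$ cannot reach the value $z_*$. Consequently, $u$ is a strong solution on $[t_1,\infty)$, and the usual parabolic bootstrap shows that $(u,\theta)$ is smooth for $t>t_1$.
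\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
Here $V=0$ and $\Theta=0$, so only the estimate of $\|\theta(t)\|_2$ is not contained in Theorem \ref{th:main}. By \eqref{low:th}, $|\widehat\theta(\xi,t)|\le|\xi|(C_0+J(t))$. We use \eqref{lin:en} and split the frequencies at $|\xi|^2=3/(2t)$ to get
\[
\big(t^3\|\theta\|_2^2\big)'\le Ct^{-1/2}(C_0+J)^2.
\]
Hence $\|\theta(t)\|_2\le C_0t^{-5/4}(1+J(t))$ for $t\ge1$. Since $\|u\|_2$ is bounded,
\[
J'\le\|u\|_2\|\theta\|_2\le C_0t^{-5/4}(1+J).
\]
Thus $J$ is bounded, and $\|\theta(t)\|_2=O(t^{-5/4})$.
\end{proof}

\end{document}
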